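\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf The universal mass limit of holographic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a comparison theorem for static spherical stars in any dimension $d\geq4$, with negative or zero cosmological constant. A star whose matter is everywhere softer than a given equation of state cannot exceed the mass limit of that equation of state. The star need not be barotropic or stable. It follows that the mass limit $M_*$ of pure radiation is the sharp upper bound for all AdS fluid stars with $0\leq P\leq\rho/(d-1)$, at any temperature and composition, and that only a traceless fluid can attain it. The mass limit of the degenerate star is proved to decrease strictly with the fermion mass, a behaviour previously seen numerically for $d=4,5$. We also bound $M_*$ from both sides in closed form. It is below the Hawking--Page mass $M_{HP}$ in every dimension, and $M_*/M_{HP}=\sqrt{\pi/(2d)}\,(1+O(1/d))$. For all $d\geq12$, the black hole of mass $M_*$ has negative heat capacity.
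\end{abstract}

\section{Introduction}

The AdS/CFT correspondence~\cite{Maldacena} turns questions about strongly coupled gauge matter into questions about gravity. The Hawking--Page transition~\cite{HP} between thermal AdS and a black hole describes deconfinement on the boundary~\cite{Witten}. A star without a horizon belongs to the confined side, and the degenerate fermionic star is dual to a composite multitrace operator~\cite{deBoer,Arsiwalla}. The largest mass of a star therefore measures how much energy such a state can hold without becoming a quark-gluon plasma~(QGP).

Knowledge of this mass limit comes mainly from numerical integration, one equation of state at a time. Page and Phillips~\cite{PP} treated radiation in $AdS_4$. Vaganov~\cite{Vaganov} and Hammersley~\cite{Hammersley} went to higher dimensions and found that for $d\geq11$ the limit is approached only at infinite central density. Other linear equations of state and warm fermions were studied in Ref.~\cite{LiCai,Arguelles}. Burikham and Chullaphan~\cite{BC} found numerically, for $d=4,5$, that the mass limit of cold free fermions falls as the fermion mass or the degeneracy grows. They noted that massless fermions have the mass limit of radiation, proposed that this value is universal, and associated it with a large black hole.

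Behind this proposal is the familiar expectation that stiffer matter supports more mass. The expectation needs a proof, because pressure also gravitates and the mass is not monotonic in the central pressure. For neutron stars, Rhoades and Ruffini~\cite{RR} used an extremal principle to single out the stiffest causal equation of state, and extremal causal stars were recently revisited as a control problem~\cite{Causal}. The inequalities of Buchdahl and Bondi~\cite{Buchdahl,Bondi} and their extensions~\cite{UV,SV} constrain the compactness or the pressure profile. We know of no proof that orders the mass limits of an arbitrary ordered pair of equations of state, in AdS or in flat space.

In this article we give such a proof. It borrows two tools. One is the quantity that labels Bondi's thin-shell parabolas~\cite{Bondi}, which we extend to $AdS_d$. The other is Serrin's sweeping principle for elliptic equations~(see Ref.~\cite{Sattinger}). The resulting inequality, Eqn.~(\ref{main}), establishes the monotonicity seen in Ref.~\cite{BC} in every dimension. It also extends the universal limit from cold free fermions to all fluids with nonnegative pressure and nonpositive trace. We then estimate the limit analytically, Eqn.~(\ref{twosided}), and show that its association with a large black hole fails in high dimensions.

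Section~\ref{II} sets up the equations. Section~\ref{III} contains the comparison theorem and its application to fermions. Section~\ref{IV} collects the black hole masses that serve as benchmarks. The universal limit is treated in Section~\ref{V}, and Section~\ref{VI} summarizes the results.

\section{Static stars in the AdS space}\label{II}

\subsection{The equations of hydrostatic equilibrium in $d$ dimensions}

Let $d\geq4$, $n=d-1$ and $k=d-3$. We measure lengths in units of the AdS radius $\ell$, densities and pressures in units of $(d-2)/(16\pi G\ell^2)$, and masses in units of $(d-2)V_{d-2}\ell^{k}/(16\pi G)$. Here $V_{d-2}$ is the area of the unit $S^{d-2}$. The metric is
\begin{equation}
ds^2=-A^2dt^2+\frac{dr^2}{x^2}+r^2d\Omega_{d-2}^2,\qquad x^2=1+\lambda r^2-\frac{q(r)}{r^k},
\end{equation}
with $\lambda=1$. Flat space, with any unit of length, is included as $\lambda=0$.

Let $P$ be the radial pressure, $P_\perp$ the tangential pressure, and $\Sigma=(d-2)(P-P_\perp)$. The Einstein equations read
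\begin{equation}\label{tov}
q'=r^{n-1}\rho,\qquad g\equiv\frac{A'}{A}=\frac{kq/r^k+(2\lambda+P)r^2}{2rx^2},\qquad P'=-(\rho+P)g-\frac{\Sigma}{r}.
\end{equation}
A {\it star} is a solution on $[0,\infty)$ with $q(0)=0$, $x>0$ and $\rho,P\geq0$. We take $P$ continuous on $[0,\infty)$, and $\rho,\Sigma$ piecewise continuous and continuous from the right. The mass of the star is $M=q(\infty)$, and its radius may be infinite. A {\it fluid star} is a star with $\Sigma=0$.

\subsection{Elimination of the density}

Define $y=xrg\geq0$ and $K=kx+y$. The equation for $g$ becomes
\begin{equation}\label{K}
2Kx-k(1+x^2)=(P+n\lambda)r^2 .
\end{equation}
At fixed $r$, the value of $K$ increases with $P$. It decreases with $x$ in the allowed range $0<x^2\leq1+\lambda r^2$. For $d=4$ and $\lambda=0$, the curves of constant $K$ are Bondi's parabolas.

Differentiating $x^2$ gives $(\rho+P)r^2=2x(y-rx')$. Applying $r\,d/dr$ to Eqn.~(\ref{K}) and using the equation for $P'$, we get
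\[
2xrK'+2yrx'=2(P+n\lambda)r^2-2y(y-rx')-r^2\Sigma .
\]
The terms in $x'$, which carry the density, cancel. Using Eqn.~(\ref{K}) again,
\begin{equation}\label{F}
rK'=F(x,K)-\frac{r^2\Sigma}{2x},\qquad F(x,K)=2(k+1)K-k(k+1)x-\frac{K^2+k}{x}.
\end{equation}
Substituting $2xy=kq/r^k+(2\lambda+P)r^2$, we find
\begin{equation}\label{pos}
x^2\partial_xF=K^2+k-k(k+1)x^2=y^2+k\left[(k+1)\frac{q}{r^k}+(\lambda+P)r^2\right]\geq0 .
\end{equation}
The middle expression grows when $K$ is raised or $x$ is lowered. So if $(x,K)$ are the values at some point of a star, then
\begin{equation}\label{mono}
F(x_1,K_1)\leq F(x,K_1)\qquad\text{for all }0<x_1\leq x,\quad K_1\geq K .
\end{equation}
Near the center we will use
\begin{equation}\label{U}
U\equiv\frac{K-k}{r^2}=\frac{1}{2x}\left[P+n\lambda+\frac{k(1-x)^2}{r^2}\right],\qquad U(0)=\frac{P(0)+n\lambda}{2}.
\end{equation}

Let $K_v(r,W)$ be the function $K$ of the vacuum solution of mass $W\geq0$. It follows from Eqn.~(\ref{K}) with $P=0$ and with $x$ replaced by $z=(1+\lambda r^2-W/r^k)^{1/2}$. It satisfies $\partial_WK_v>0$ for $W>0$, and it diverges as $z\to0$. For any star there is thus a unique $W(r)$ with
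\begin{equation}\label{W}
K(r)=K_v(r,W(r)),\qquad W(r)\geq q(r).
\end{equation}
This is the mass the star would have if all matter outside $r$ were replaced by a thin dust shell of the same weight.

\subsection{Stars with a given equation of state}\label{eos}

An {\it equation of state} will mean a continuous nondecreasing function $\rho=E(P)$ on $[0,\infty)$, locally Lipschitz for $P>0$, with $E(0)=0$ and $E(P)\geq P$. An {\it $E$-star} is a fluid star obeying it.

There is exactly one $E$-star for each central pressure $s\geq0$. For $s>0$, substitute $q/r^n=\int_0^1u^{n-1}E(P(ur))\,du$ into $P=s-\int_0^r(E(P)+P)g\,dr$. This is a contraction near $r=0$, and the solution continues while $P,x>0$. Since $rK'\leq2(k+1)K$ and $2Kx\geq k$, the function $x$ stays away from zero on bounded intervals. If $P$ reaches zero, the solution continues as vacuum.

The pressure is jointly continuous in $(s,r)$. Where $P>0$, this is the usual continuous dependence on data. At and beyond the surface, and at $s=0$, it follows because $P$ is nonnegative and nonincreasing in $r$. Hence $q/r^n$, $x$ and $U$ are jointly continuous too. We write $M_E(s)$ for the mass and define the mass limit by
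\begin{equation}
M_{\rm lim}[E]=\sup_{s\geq0}M_E(s).
\end{equation}
We do not assume that the supremum is attained.

We now show that every $E$-star satisfies
\begin{equation}\label{WM}
W(r)\leq M\qquad\text{for all }r>0 .
\end{equation}
We may assume $s>0$ and $M<\infty$. The vacuum solution also obeys Eqn.~(\ref{F}), and $z\leq x$. Differentiating Eqn.~(\ref{W}) and using Eqn.~(\ref{mono}),
\[
rW'\,\partial_WK_v=F(x,K)-F(z,K)\geq0 .
\]
So $W$ is nondecreasing, and it remains to show $W-q\to0$ at infinity. Subtracting the versions of Eqn.~(\ref{K}) for $x$ and for $z$ gives
\begin{equation}\label{Wq}
Pr^2=(x-z)\bigl(2K-k(x+z)\bigr)\geq2y(x-z)\geq rg\,\frac{W-q}{r^k}.
\end{equation}
Because $P$ is nonincreasing and $P\leq\rho$, we have $Pr^n\leq nM$. At large $r$ it follows that $g$ lies between two positive multiples of $r^{-1}$ if $\lambda=1$, and of $r^{-k-1}$ if $\lambda=0$. In both cases there is a constant $C$ such that, for large $r$,
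\[
P(r)\leq2\int_r^\infty g(u)\frac{q'(u)}{u^{k+1}}\,du\leq C\,\frac{g(r)}{r^{k+1}}\,\bigl(M-q(r)\bigr).
\]
Eqn.~(\ref{Wq}) then gives $W-q\leq C(M-q)\to0$, which proves Eqn.~(\ref{WM}).

\section{Mass limit of stars with self-gravity}\label{III}

\subsection{Relation between mass limit and equation of state}\label{comp}

Fix an equation of state $E$. Consider any star, marked by bars, with $\bar\rho\geq E(\bar P)$ and $\bar\Sigma\geq0$. Fix also a radius $R>0$.

First we choose an $E$-star to compare with. Let $U_s$ belong to the $E$-star of central pressure $s$, and put $w_s=\bar U-U_s$. The star with $s=0$ is empty space, so $w_0\geq0$ by the monotonicity noted below Eqn.~(\ref{K}). For $s=\bar P(0)$ we have $w_s(0)=0$. By continuity there is an $s\in[0,\bar P(0)]$ with
\begin{equation}\label{touch}
\min_{[0,R]}w_s=0 .
\end{equation}
Unbarred quantities now refer to this $E$-star. In particular $\bar K\geq K$ on $[0,R]$.

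Next we show that $\bar q\geq q$ on $[0,R]$. Subtracting Eqn.~(\ref{K}) for the two stars,
\begin{equation}
r^2(\bar P-P)=(\bar K-K)(\bar x+x)+(\bar y+y)(\bar x-x).
\end{equation}
Wherever $\bar q<q$ we have $\bar x>x$, and hence $\bar P\geq P$. At such points $\bar\rho\geq E(\bar P)\geq E(P)=\rho$, so $(\bar q-q)'\geq0$. Since $\bar q-q$ starts from zero, it cannot become negative.

We therefore have $\bar x\leq x$ and $\bar K\geq K\geq kx$ on $[0,R]$. Eqn.~(\ref{F}) and (\ref{mono}) give
\begin{align}
r(\bar K-K)'&\leq F(\bar x,\bar K)-F(x,K)\leq F(x,\bar K)-F(x,K)\nonumber\\
&=(\bar K-K)\left[2(k+1)-\frac{\bar K+K}{x}\right]\leq2(\bar K-K).
\end{align}
This says that $w_s=(\bar K-K)/r^2$ is nonincreasing. Its minimum~(\ref{touch}) is thus attained at $R$, so $\bar K(R)=K(R)$. Since $W$ is determined by $r$ and $K$, Eqn.~(\ref{W}) and (\ref{WM}) yield
\[
\bar q(R)\leq\bar W(R)=W(R)\leq M_E(s).
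\]
Letting $R\to\infty$ proves the comparison theorem.

{\it Let $d\geq4$ and $\lambda\in\{0,1\}$, and let $E$ be an equation of state. Every star with $\rho\geq E(P)$ and $P_\perp\leq P$ satisfies}
\begin{equation}\label{main}
M\leq\sup_{0\leq s\leq P(0)}M_E(s)\leq M_{\rm lim}[E].
\end{equation}
{\it In particular, $E_2\geq E_1$ implies $M_{\rm lim}[E_2]\leq M_{\rm lim}[E_1]$.}

The star may have density jumps, density inversions and any temperature profile. The extremal principle of Ref.~\cite{RR} is the special case with $d=4$, $\lambda=0$ and $E(P)=E(P_0)+P-P_0$ above a matching pressure $P_0$.

\subsection{Strict inequality}\label{strict}

From here on $\lambda=1$. Since mass limits need not be attained, we need a strict form of Eqn.~(\ref{main}) that also applies to limits of stars.

Consider a solution of Eqn.~(\ref{tov}) on $(r_0,\infty)$ with $\Sigma=0$, $q,x>0$, $P\geq0$, $\rho\geq E(P)$ and finite mass $M$. Assume that there is an interval $J=[r_1,r_2]\subset(r_0,\infty)$ such that
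\begin{itemize}
\item[(a)] $\rho$ is continuous near $J$, and $\rho>E(P)>0$ on $J$;
\item[(b)] $K$ is the limit in $C^2(J)$ of the functions $K_j$ of fluid stars with $\rho_j\geq E(P_j)$.
\end{itemize}
We will build a fluid star with $\rho\geq E(P)$ and mass larger than $M$.

We first raise the mass of the outer part. Use $h=\ln A$ as the coordinate, and keep the functions $\rho(h)$ and $P(h)$ fixed. This preserves both $\rho\geq E(P)$ and the hydrostatic equation $dP/dh=-(\rho+P)$. With $\xi=\ln r-h$, the remaining equations are
\begin{equation}
\frac{d\xi}{dh}=\frac{1}{rg}-1,\qquad\frac{dq}{dh}=\frac{r^n\rho(h)}{rg},\qquad rg=\frac{2+P(h)+kqr^{-n}}{2(1+r^{-2}-qr^{-n})}.
\end{equation}
On the given solution $P=O(r^{-n})$, as in Section~\ref{eos}. Hence $rg=1+O(r^{-2})$, so $h\to\infty$ and $\xi$ has a finite limit $\xi_\infty$.

In a tube around this solution, the right-hand sides have Lipschitz constant $O(e^{-2h}+e^{nh}\rho(h))$ in $(\xi,q)$. This is integrable up to $h=\infty$ because $M$ is finite. Picard iteration from infinity with the data $(\xi_\infty,M+\epsilon)$ therefore gives, for small $\epsilon>0$, a solution of mass $M+\epsilon$. It extends inward past $r_1$, and by Gronwall's inequality its $(\xi,q)$ stay within $O(\epsilon)$ of the original ones. As $\epsilon\to0$, its $q,P,\rho$ converge uniformly on $J$ as functions of $r$. So its $x$ converges in $C^1(J)$, and by Eqn.~(\ref{F}) its function $K_\epsilon$ tends to $K$ in $C^2(J)$.

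Now we join this outer part to the $j$-th star. On $J$ put $\tilde K=(1-\chi)K_j+\chi K_\epsilon$, where $\chi$ is a fixed smooth function equal to $0$ near $r_1$ and to $1$ near $r_2$. The function $F$ is strictly concave in $x$, and Eqn.~(\ref{pos}) is strict for $\lambda=1$. For large $j$ and small $\epsilon$, the equation $F(\tilde x,\tilde K)=r\tilde K'$ thus has a unique root with $\partial_xF>0$. By the implicit function theorem $\tilde x$ is $C^1$-close to $x$. By uniqueness it agrees with the two given solutions near the ends of $J$.

Define $\tilde q=r^k(1+r^2-\tilde x^2)$ and $\tilde\rho=\tilde q'/r^{n-1}$, and define $\tilde P$ by Eqn.~(\ref{K}). Eqn.~(\ref{F}) shows that $\tilde\Sigma=0$. The pair $(\tilde\rho,\tilde P)$ is uniformly close to $(\rho,P)$, so (a) gives $\tilde P>0$ and $\tilde\rho>E(\tilde P)$ on $J$. We have obtained a fluid star of mass $M+\epsilon$ to which Eqn.~(\ref{main}) applies. Hence {\it conditions (a) and (b) imply}
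\begin{equation}\label{gap}
M<M_{\rm lim}[E].
\end{equation}

\subsection{Relation between mass limit, fermion mass and $g_f$}\label{ferm}

Take cold free fermions of mass $m$ with $g_f$ internal states. After a rescaling of the Fermi momentum $p$, their equation of state $E_{\hat m}$ is given in our units by
\begin{equation}\label{fermi}
P=\int_0^p\frac{v^{d}\,dv}{\sqrt{v^2+\hat m^2}},\qquad\rho=n\int_0^pv^{d-2}\sqrt{v^2+\hat m^2}\,dv,
\end{equation}
where
\[
\hat m^d=\frac{16\pi V_{d-2}}{(d-2)\,n\,(2\pi)^n}\;g_fG\ell^2m^d .
\]
Raising $\hat m$ at fixed $P>0$ raises $p$, and hence $\rho$. So for $\hat m_2>\hat m_1\geq0$ we have $E_{\hat m_2}>E_{\hat m_1}$ at all $P>0$, and Eqn.~(\ref{main}) orders the two mass limits.

To show that the order is strict, take $E_{\hat m_2}$-stars whose masses $M_j$ tend to $M=M_{\rm lim}[E_{\hat m_2}]>0$. Inside each star the chemical potential $\mu=\sqrt{p^2+\hat m_2^2}$ obeys $\mu'/\mu=-g\leq-r/(1+r^2)$. The radius $R_j$ is therefore finite, and
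\[
\mu(r)\geq\hat m_2\sqrt{\frac{1+R_j^2}{1+r^2}}\qquad(r\leq R_j).
\]
The $R_j$ are bounded, since otherwise $q(1)$ would be unbounded, whereas $x(1)>0$ requires $q(1)<2$. The inequality $M_j<R_j^k(1+R_j^2)$ then shows that $M$ is finite and that the $R_j$ stay away from zero.

The surfaces also stay away from a horizon. Eqn.~(\ref{F}) gives $rK'\leq K(2(k+1)-K/x)$. Since $K(0)=k$ and $x\leq\sqrt{1+r^2}$, this implies $K\leq2(k+1)\sqrt{1+r^2}$. Eqn.~(\ref{K}) gives $2Kx\geq k(1+r^2)$, so $x\geq1/8$ everywhere.

Pass to a subsequence with $R_j\to R$. The equations for $(q,\mu)$ have $C^1$ right-hand sides when $\rho$ and $P$ are extended by zero to $\mu<\hat m_2$. The data $(q,\mu)=(M,\hat m_2)$ at $r=R$ thus define a solution of mass $M$ on some $(r_0,\infty)$ with $r_0<R$. On a compact interval $J$ just inside $R$, the stars converge to it uniformly in $(q,\mu)$, so $K_j\to K$ in $C^2(J)$. Conditions (a) and (b) hold with $E=E_{\hat m_1}$, and Eqn.~(\ref{gap}) gives $M<M_{\rm lim}[E_{\hat m_1}]$.

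{\it For every $d\geq4$, the mass limit of the degenerate AdS star, in units of $\ell^{d-3}/G$, is a strictly decreasing function of the single variable $g_fG\ell^2m^d$.}

This accounts for both trends found numerically in Ref.~\cite{BC}. On the boundary, heavier constituents, or more species of a massive constituent, always lower the largest dimension of a composite operator that has a static star as its dual.

\section{Masses of small and large AdS black holes}\label{IV}

A black hole with horizon radius $r_+$ has mass $r_+^k(1+r_+^2)$ and temperature $(nr_+^2+k)/(4\pi r_+)$. Its free energy is negative for $r_+>1$. Its heat capacity is negative for $r_+^2<k/n$, which defines the small branch~\cite{HP,Witten}. The masses at these two thresholds are
\begin{equation}
M_{HP}=2,\qquad M_c=2\,\frac{k+1}{k+2}\left(\frac{k}{k+2}\right)^{k/2}.
\end{equation}
With $\delta=1/(k+1)$, concavity of the logarithm gives
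\[
\ln\frac{M_{HP}}{M_c}=\frac{(1+\delta)\ln(1+\delta)-(1-\delta)\ln(1-\delta)}{2\delta}=\frac{1}{2\delta}\int_{1-\delta}^{1+\delta}(1+\ln u)\,du<1 .
\]
In every dimension, therefore,
\begin{equation}\label{Mc}
M_c>M_{HP}/e .
\end{equation}

\section{The radiation star and the bulk conformal limit}\label{V}

Radiation and massless degenerate fermions share the equation of state $E_0(P)=nP$. Let $M_*=M_{\rm lim}[E_0]$. For any profile with $\rho=nP>0$, define
\begin{equation}\label{D}
\begin{gathered}
X=1+r^2,\qquad\nu=-\frac{rP'}{P},\qquad b=\frac{q}{r^nP},\\
D=2(X\nu-r^2d)-Pr^2\bigl[b(2\nu+kd)+d\bigr].
\end{gathered}
\end{equation}
Since $x^2=X-bPr^2$, these definitions and Eqn.~(\ref{tov}) give
\begin{equation}\label{nu}
2\nu x^2=D+r^2d\,\bigl[2+(kb+1)P\bigr],\qquad\Sigma=\frac{PD}{2x^2}.
\end{equation}
Radiation stars are the profiles with $D=0$.

\subsection{Upper bound on the mass of the radiation star}

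In a radiation star $P$ decreases outward, and so does its volume average $bP$. The square bracket in Eqn.~(\ref{nu}) is thus nonincreasing. The same equation gives $\nu\geq Pr^2d/x^2$, because $b\geq1$. Its logarithmic derivative then yields
\[
\frac{r\nu'}{\nu}\leq2-\frac{2rx'}{x}=2-2rg+\frac{Pr^2d}{x^2}\leq2+\nu .
\]
Let $Q=(d+1)(b-1)-\nu$. Using $rb'=n-(n-\nu)b$, we find
\[
(r^nPQ)'=r^{n-1}P\,\bigl[\nu(2+\nu)-r\nu'\bigr]\geq0 .
\]
Hence $Q\geq0$, that is, $b\geq1+\nu/(d+1)$. In $D=0$ we use this bound in the term $bkd$, and $b\geq1$ in the term $2b\nu$. The result is
\begin{equation}\label{ineq}
2(X\nu-r^2d)\geq Pr^2\bigl[d(d-2)+\vartheta\nu\bigr],\qquad\vartheta=\frac{d^2-d+2}{d+1}.
\end{equation}
For $r>0$ this forces $2X-\vartheta Pr^2>0$. So Eqn.~(\ref{ineq}) remains true when $\nu$ is replaced by any larger number.

Compare $P$ with
\begin{equation}
P_+=\frac{c_+}{X^{d/2}-1},\qquad c_+=\frac{2d}{d(d-2)+2\vartheta}.
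\end{equation}
The slope $\nu_+=-rP_+'/P_+$ obeys $X\nu_+-r^2d=P_+r^2d/c_+$. Also $\nu_+>2$, since $X^{d/2}-1<\frac d2X^{d/2-1}r^2$.

Near the center $P<P_+$. At a first point of contact we would have $\nu\leq\nu_+$, so Eqn.~(\ref{ineq}) would hold there with $\nu_+$ in place of $\nu$. That gives $2d/c_+>d(d-2)+2\vartheta$, contrary to the choice of $c_+$. Thus $P<P_+$ everywhere, whatever the central pressure. Integrating $q'=nr^{n-1}P$,
\begin{equation}\label{upper}
\frac{M_*}{M_{HP}}\leq u_dJ_d,\qquad u_d=\frac{d^3-d}{d^3+d^2-4d+4}<1,\qquad J_d=\int_0^\infty\frac{r^{d-2}\,dr}{X^{d/2}-1}.
\end{equation}
In particular $M_*$ is finite.

\subsection{The universal mass limit}

We now apply Eqn.~(\ref{main}) with $E=E_0$. Suppose that a fluid star has $\rho\geq nP$, with strict inequality somewhere. The inequality is then strict on an open interval where $\rho$ is continuous. There $P'<0$, so $P>0$. Section~\ref{strict} applies with $K_j=K$, and we reach the following result.

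{\it For $d\geq4$, every AdS star with $\rho\geq(d-1)P$ and $P_\perp\leq P$ satisfies the sharp bound}
\begin{equation}\label{univ}
M\leq M_* .
\end{equation}
{\it A fluid star can attain it only if $\rho=(d-1)P$ everywhere.}

In an ideal gas with isotropic momenta, a particle of momentum $p$ and energy $\omega\geq p$ contributes to $\rho$ and to $nP$ in the ratio $\omega:p^2/\omega$. Eqn.~(\ref{univ}) therefore covers every mixture of such gases, with any masses, statistics, temperatures and chemical potentials. It also covers every interacting fluid with nonnegative pressure and nonpositive trace.

The condition $P_\perp\leq P$ cannot be dropped. Take matter on circular orbits, as in Einstein's cluster~\cite{Einstein}, with $P=0$ and $(d-2)P_\perp=\rho rg$. Any smooth nondecreasing $q$ that vanishes near the center and obeys $nq<2r^k$ gives a star with $rg<1$. Its trace is nonpositive, yet its mass can be arbitrarily large.

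Degenerate stars approach the bound as their constituents become light. On compact subsets of $P>0$, $E_{\hat m}\to E_0$ in $C^1$ as $\hat m\to0$. At fixed central pressure and fixed $R$, the mass $q(R)$ thus tends to that of the radiation star. Taking the supremum over $R$ and over the central pressure gives $\liminf M_{\rm lim}[E_{\hat m}]\geq M_*$. Together with Section~\ref{ferm}, this shows that {\it the fermionic mass limit increases strictly to $M_*$ as $m\to0$.}

\subsection{Lower bound and the large $d$ limit}

Eqn.~(\ref{univ}) is also a variational principle. By Eqn.~(\ref{nu}), any smooth positive profile with $\nu>0$ for $r>0$ and $D\geq0$ has $x^2>0$ and $\Sigma\geq0$. It is therefore a star, and its mass is a lower bound on $M_*$. We choose
\begin{equation}
P=\frac{c\,c_-}{X(X^j-c)},\qquad j=\frac{d-2}{2},\qquad c_-=\frac{2k(d-2)}{n^2d},\qquad0<c<1 .
\end{equation}
Because $X^j-c\geq jr^2$, this profile has
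\begin{equation}\label{trial}
X\nu-r^2d=\frac{(d-2)\,c\,r^2}{X^j-c}=\frac{(d-2)XPr^2}{c_-}\leq2 .
\end{equation}
It follows that $(r^nPX)'=r^{n-1}P\,(nX-X\nu+2r^2)\geq kr^{n-1}P$. Integration gives $b\leq nX/k$. Eqn.~(\ref{trial}) also says $X\nu\leq Xd-(d-2)$, so
\[
b(2\nu+kd)+d\leq\frac nk\bigl[nXd-2(d-2)\bigr]+d\leq\frac{n^2Xd}{k}=\frac{2(d-2)X}{c_-}.
\]
Comparison with Eqn.~(\ref{D}) and (\ref{trial}) shows that $D\geq0$. The mass of this star is at least $nc\,c_-I_d$, where
\begin{equation}
I_d=\int_0^\infty\frac{r^{d-2}\,dr}{X^{d/2}}=\int_0^{\pi/2}\sin^{d-2}\theta\,d\theta=\frac{\sqrt\pi\;\Gamma(\frac{d-1}{2})}{2\,\Gamma(\frac d2)} .
\end{equation}
We may now let $c\to1$.

The upper bound can be put in the same form. From $X^{d/2}-1\geq r^2d/2$ we have
\[
J_d-I_d\leq\int_0^\infty\frac{r^{d-2}}{X^{d}}\left(1+\frac{2}{r^2d}\right)dr=2^{1-d}\left(1+\frac{2(d+1)}{d(d-3)}\right)I_d\leq2^{3-d}I_d ,
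\]
where the integrals are evaluated with $r=\tan\theta$. Hence, {\it for every $d\geq4$,}
\begin{equation}\label{twosided}
\frac{(d-2)(d-3)}{d(d-1)}\,I_d\;\leq\;\frac{M_*}{M_{HP}}\;\leq\;u_d\,(1+2^{3-d})\,I_d .
\end{equation}
Both prefactors are $1+O(1/d)$, and Stirling's formula gives
\begin{equation}\label{larged}
\frac{M_*}{M_{HP}}=\sqrt{\frac{\pi}{2d}}\,\bigl(1+O(1/d)\bigr).
\end{equation}
The empirical fit for $M_*$ in Eqn.~(13) of Ref.~\cite{Hammersley} tends to a positive constant, about $0.16$ in our units. Eqn.~(\ref{larged}) shows that this fit cannot be extrapolated to arbitrarily large $d$.

\subsection{The black hole at the mass limit}

For $d=4$ we have $J_4=\pi/(2\sqrt2)$, and Eqn.~(\ref{upper}) gives $M_*/M_{HP}\leq15\pi/(34\sqrt2)<1$. The quantity $(1+2^{3-d})I_d$ decreases with $d$ and equals $5/6$ at $d=5$. So {\it $M_*<M_{HP}$ for every $d\geq4$.}

For $d=12$, $d=13$ and $d\geq14$, the right-hand side of Eqn.~(\ref{twosided}) is at most
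\[
\frac{429}{457}\cdot\frac{513}{512}\cdot\frac{63\pi}{512}<0.364,\qquad\frac{1092}{1159}\cdot\frac{1025}{1024}\cdot\frac{256}{693}<0.349,\qquad\frac{2049}{2048}\cdot\frac{231\pi}{2048}<0.355
\]
respectively. All three are below $1/e>0.367$. By Eqn.~(\ref{Mc}), {\it $M_*<M_c$ for every $d\geq12$.}

For $4\leq d\leq11$ our bounds do not decide the sign of $M_*-M_c$, and there we can only quote numerical work. Table~1 of Ref.~\cite{Vaganov} lists $M_*/M_{HP}=0.4598$ and $0.3880$ for $d=4,5$. These exceed $M_c/M_{HP}=0.385$ and $0.375$, in agreement with Ref.~\cite{BC}. For $6\leq d\leq13$ the listed values are at most $0.3586<1/e$. If those values are accepted, the universal limit lies on the large branch only for $d=4,5$.

On the boundary, $M_*$ bounds the energy of every state dual to a star covered by Eqn.~(\ref{univ}). If such a star collapses to a Schwarzschild--AdS black hole without gaining energy, the dual QGP lies below the Hawking--Page energy and does not dominate the canonical ensemble. For $d\geq12$ its heat capacity is negative, however light the constituents are.

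\section{Conclusions}\label{VI}

We have proved that softer matter cannot raise the mass limit of a static spherical star, in AdS or flat space of any dimension $d\geq4$. In AdS this makes the radiation value $M_*$ the sharp bound for all fluids with $0\leq P\leq\rho/(d-1)$. The degenerate star approaches it strictly from below as the fermion mass goes to zero.

The bounds~(\ref{twosided}) fix $M_*$ up to a relative error of order $1/d$. The limit lies below the Hawking--Page mass in every dimension, and it lies on the small black hole branch for all $d\geq12$. The positive heat capacity found at the mass limit in Ref.~\cite{BC} is thus a feature of low dimensions.

These results concern equilibria of the classical Einstein equations with spherical symmetry. They do not address rotation or the dynamics of collapse, and their boundary interpretation assumes the holographic dictionary.

\end{document}
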